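\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fHiggs}{\mathfrak{Higgs}}
\newcommand{\Higgs}{\mathbf{Higgs}}
\newcommand{\Bun}{\mathfrak{Bun}}
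\newcommand{\PEnd}{\mathcal Par\mathcal End}
\newcommand{\SPEnd}{\mathcal{SP}ar\mathcal End}
\newcommand{\bS}{\overline S}
\newcommand{\bJ}{\overline J}
\newcommand{\vt}{\vartheta}
\newcommand{\Tw}{\mathsf T}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\pdeg}{par-deg}

\begin{document}

\title{Parabolic Hitchin Maps and All Their Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the parabolic BNR correspondence from generic characteristic polynomials to all of them. Over any algebraically closed field, and for any genus, weights and residues, the stack of semistable parabolic Higgs bundles is isomorphic to a stack of semistable one-dimensional sheaves on a smooth symplectic surface, and the Hitchin map becomes the support map. From this we determine the image and the generic fibers of the Hitchin map for all parabolic data. Their description by Picard varieties of normalized spectral curves can fail only on the projective line in characteristics $2$ and $3$, where it does fail.
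\end{abstract}

\maketitle

\section{Introduction}

The fibers of the Hitchin map \cite{Hit87} are understood through spectral curves. For an integral spectral curve, Beauville, Narasimhan and Ramanan \cite{BNR} identified the fiber with the compactified Jacobian. Simpson \cite{Sim94} treated all fibers at once by viewing a Higgs bundle as a sheaf on the cotangent bundle.

The spectral curves of strongly parabolic Higgs bundles are usually singular. Su, Wang and Wen \cite[Theorem 1.1]{SWW} proved that a generic fiber is a Picard variety of the normalization. They assume that the genus is at least $2$, that the weights are generic, and that the spectral curve is integral, is smooth away from the marked points, and has a prescribed nondegenerate Newton polygon at them. The aim of this paper is a correspondence which needs none of these assumptions.

Let $k$ be an algebraically closed field of characteristic $p\ge0$, let $X$ be a smooth connected projective curve over $k$ of genus $g\ge 0$, and let $D\subset X$ be finite. Put $L=\omega_X(D)$. Fix a rank $r\geq1$ and a degree $d$. For each $x\in D$ fix multiplicities $m^1(x),\dots,m^{\sigma_x}(x)$ with sum $r$, real weights $0\le\alpha_1(x)<\dots<\alpha_{\sigma_x}(x)<1$, and residues $\xi_1(x),\dots,\xi_{\sigma_x}(x)\in k$. We call the collection of multiplicities the \emph{type} $P$. A \emph{$\xi$-parabolic Higgs bundle} of type $P$ consists of a vector bundle $E$ of rank $r$, chains of subsheaves
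\[
E=E^0(x)\supset E^1(x)\supset\dots\supset E^{\sigma_x}(x)=E(-x),\qquad \dim E^{j-1}(x)/E^j(x)=m^j(x),
\]
and a map $\theta:E\to E\otimes L$ whose residue at $x$ preserves the resulting flag of $E|_x$ and acts on its $j$-th graded piece by $\xi_j(x)$. The strongly parabolic case is $\xi=0$.

We write $\fHiggs$ for the stack of $\alpha$-semistable objects of type $P$ and degree $d$, and $\Higgs$ for its coarse moduli space of S-equivalence classes. The Hitchin map $h$ sends an object to $a=\det(\lambda-\theta)\in\sH=\prod_{i=1}^rH^0(X,L^i)$. The spectral curve is denoted by $X_a$, and the normalization of $(X_a)_{\rm red}$ by $\widetilde X_a$.

The residue identifies the fiber of $L$ at $x\in D$ with $\A^1$. In the projective completion of the total space of $L$, blow up the points $\xi_j(x)$ one after another, in any order, each time on the strict transform of that fiber. Call the resulting surface $\bS$, the blow-down $\rho$, and the projection $\pi:\bS\to X$. Let $e_j(x)$ be the total transform of the exceptional curve with index $(x,j)$. Removing the section at infinity and the strict transforms of the fibers over $D$ leaves a symplectic surface $S$. Put
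\[
\Sigma_a=\rho^*X_a-\sum_{x,j}m^j(x)e_j(x).
\]
The class $\beta$ of this divisor does not depend on $a$. Those $a$ for which $\Sigma_a$ is effective form an affine subspace $\sH_\beta\subset\sH$, and for them $\Sigma_a\subset S$. Let $\mu=(d+\sum\alpha_j(x)m^j(x))/r$, let $\ff$ be the class of a fiber of $\pi$, and put
\begin{equation}\label{eq:b}
b=(g-1-\mu)\ff+\sum_{x,j}\alpha_j(x)e_j(x).
\end{equation}
A coherent sheaf $F$ on $S$ with proper support is \emph{$b$-semistable} if $\chi(F')+b\cdot c_1(F')\le0$ for all subsheaves $F'$, with equality for $F'=F$. Up to a twist this is Simpson's semistability for a suitable polarization.

\begin{theorem}[Parabolic BNR correspondence]\label{main1}
The assignment
\[
F\longmapsto E=\pi_*F,\qquad E^j(x)=\pi_*F\big(-e_1(x)-\dots-e_j(x)\big),
\]
with $\theta$ induced by the tautological section $\lambda$, is an isomorphism
\[
\left\{\begin{array}{c}b\text{-semistable sheaves }F\text{ on }S\text{ with}\\ c_1(F)=\beta,\quad \chi(F)=d+r(1-g)\end{array}\right\}\xrightarrow{\ \sim\ }\fHiggs
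\]
of stacks. It preserves stability and S-equivalence, and it holds in families in which $\xi$ varies. For \emph{every} $a\in\sH_\beta$ it identifies the fiber over $a$ with the stack of those $F$ whose Fitting support is $\Sigma_a$. The fibers over $\sH\setminus\sH_\beta$ are empty.
\end{theorem}

The curve $\Sigma_a$ may be reducible or nonreduced, and it may contain exceptional curves. In genus $0$ and $1$ this can happen for all $a$, and $h$ need not map onto $\sH_\beta$. Theorem \ref{main1} lets us find the generic fibers in these cases too. For an integral curve $C\subset S$ we write $\bJ(C)$ for its compactified Jacobian.

\begin{theorem}\label{main2}
Suppose that $\Higgs$ is nonempty. Let $\sI$ be the image of $h$, and let $n=\dim\sI$.
\begin{enumerate}
\item $\Higgs$ is irreducible of dimension $2n$, and $\sI$ is the image of $\A^n$ under a finite injective morphism. All fibers over $\sI$ are connected and of pure dimension $n$.
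\item For generic $a\in\sI$, let $C_1,\dots,C_s$ be the reduced irreducible components of $\Sigma_a$ of positive arithmetic genus. There is a bijective morphism $\prod_i\bJ(C_i)\to h^{-1}(a)_{\rm red}$. It is an isomorphism if $\Higgs$ has a stable point.
\item Unless $g=0$ and $p\in\{2,3\}$, the $C_i$ are smooth and $\prod_i\bJ(C_i)=\Pic^0(\widetilde X_a)$. For $g=0$ this fails in each of the characteristics $2$ and $3$, already for $\xi=0$.
\end{enumerate}
\end{theorem}

In genus at least $2$ we also find the exact set of characteristic polynomials for which the conclusion of \cite{SWW} is true.

\begin{theorem}\label{main3}
Let $g\ge2$, and over each $x$ perform the blow-ups in order of nonincreasing multiplicity. Assume that $\sH_\beta\neq\emptyset$, which is automatic for $\xi=0$. Then, for all weights, $\fHiggs\to\sH_\beta$ is flat and surjective. The fiber $h^{-1}(a)\subset\Higgs$ is isomorphic to a component of $\Pic(\widetilde X_a)$ if and only if $\Sigma_a$ is smooth. For all other $a\in\sH_\beta$ one has $\dim\Pic(\widetilde X_a)<\dim h^{-1}(a)$.
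\end{theorem}

We now compare these results with earlier ones. Generic fibers of strongly parabolic Hitchin maps were first studied over $\mathbb C$ by Scheinost and Schottenloher \cite{SS95}, and the base was computed by Baraglia and Kamgarpour \cite{BK18}. In \cite{SWWb}, the theorem of \cite{SWW} is extended to arbitrary fields and to low genus, provided that the generic spectral curve is integral.

The use of the surface $S$ goes back to Kontsevich and Soibelman \cite{KS14}. When the residues at each point are distinct, a spectral correspondence on $S$ was proved by Diaconescu, Donagi and Pantev \cite{DDP18}, who also allow higher order poles. The work closest to ours is that of Lee and Lee \cite{LL25}, over $\mathbb C$. They introduced $S$ and $\beta$ for arbitrary $\xi$, and asked whether the relative moduli space of $\xi$-parabolic Higgs bundles is a relative moduli space of sheaves on a family of symplectic surfaces \cite[Question 1.1]{LL25}. They constructed a closed embedding, and showed that it is an isomorphism for generic $\xi$ and over the locus of integral curves. Theorem \ref{main1} answers their question affirmatively. For generic weights over $\mathbb C$, irreducibility and complete integrability are treated in \cite{LL26}; see \cite{Shu26} for irreducibility on the Betti side.

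Our proof uses a tilting bundle on $S$. This is a form of the derived McKay correspondence \cite{KV00,VdB04}, which Groechenig \cite{Gro14} applied to five families of parabolic Higgs moduli spaces. Spectral data on orbifold surfaces appear in \cite{CDDP15}, and comparisons of stability across such equivalences are familiar from Yoshioka's work \cite{Yos13}. The reduction by reflections in Theorem \ref{main2} is modeled on Crawley-Boevey's treatment of quiver varieties \cite{CB01}. Our analysis of linear systems follows that of Saint-Donat for K3 surfaces \cite{SD74}; for rational surfaces see also Rains \cite{Rai13}.

Section \ref{sec2} introduces the two moduli problems. Section \ref{sec3} begins with a local analysis and ends with the proof of Theorem \ref{main1}. In Section \ref{sec4} we bound the fibers by means of the global nilpotent cone. Theorems \ref{main2} and \ref{main3} are proved in Section \ref{sec5}. The Appendix, which depends only on Section \ref{sec2}, describes generic spectral curves.

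\section{Parabolic Higgs bundles and sheaves on a symplectic surface}\label{sec2}

\subsection{Parabolic Higgs bundles}
We keep $\sigma_x$, $\alpha$ and $\xi$ fixed, but let the rank, degree and multiplicities vary with the object. Multiplicities may be zero. We write $\sE$ for a bundle $E$ together with its chains, and put
\[
\pdeg\sE=\deg E+\sum_{x,j}\alpha_j(x)m^j(x).
\]
A $\theta$-invariant subbundle $E'$ inherits the chains $E'\cap E^j(x)$. The pair $(\sE,\theta)$ is semistable if $\pdeg\sE'/\rk E'\le\pdeg\sE/\rk E$ for all such $E'\ne0,E$, and stable if these inequalities are strict.

Let $\PEnd(\sE)$ be the sheaf of endomorphisms which preserve the flags, and $\SPEnd(\sE)$ the subsheaf of those which vanish on the graded pieces. The trace pairing gives $\PEnd(\sE)^\vee\otimes\omega_X\cong\SPEnd(\sE)\otimes L$, see \cite{Yok95}. The stack $\Bun_P$ of bundles with chains of type $P$ is smooth, with tangent spaces $H^1(\PEnd(\sE))$, and
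\begin{equation}\label{eq:bun}
\dim\Bun_P=-\chi(\PEnd(\sE))=r^2(g-1)+\tfrac12\sum_x\Big(r^2-\sum_jm^j(x)^2\Big).
\end{equation}

\subsection{Spectral curves}\label{sub:curves}
Let $Y$ be the total space of $L$, let $Y_\infty\subset\bS$ be the section at infinity, and let $f_x$ be the strict transform of the fiber over $x\in D$. Then $B=Y_\infty\cup\bigcup f_x$ is connected, $S=\bS\setminus B$, and
\[
\pi^*x=f_x+\sum_je_j(x),\qquad K_{\bS}=-2Y_\infty-\sum_xf_x.
\]
A \emph{curve in $S$} will mean an effective divisor on $\bS$ disjoint from $B$. For such a curve, $\omega_\Sigma=\sO(\Sigma)|_\Sigma$ and $\Sigma^2=-2\chi(\sO_\Sigma)$. Hence an integral curve in $S$ of negative square is a smooth rational $(-2)$-curve. The integral curves in $S$ contracted by $\pi$ are $(-2)$-curves of class $e_i(x)-e_j(x)$, where $i$ is blown up before $j$.

Let $\eta$ be the pull-back of the zero section. The line bundles on $\bS$ which are trivial on $Y_\infty$ form the lattice $N=\Z\eta\oplus\bigoplus\Z e_j(x)$. An element of $N$ is determined by its intersections with $\ff$ and the $e_j(x)$. We have $\beta=r\eta-\sum m^j(x)e_j(x)$, so
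\begin{equation}\label{eq:beta}
\beta\cdot\ff=r,\qquad\beta\cdot e_j(x)=m^j(x),\qquad\beta\cdot f_x=0,\qquad \beta^2/2=\dim\Bun_P.
\end{equation}

Let $\gamma\in N$ be orthogonal to all $f_x$. Fix a trivialization of $\sO(\gamma)|_{Y_\infty}$, and let $\sH_\gamma$ be the affine space, possibly empty, of sections of $\sO(\gamma)$ equal to $1$ on $Y_\infty$. Such a section vanishes nowhere on $B$. In fact $\sH_\gamma$ represents flat families $\Sigma$ of curves in $S$ of class $\gamma$. Indeed, over a base $T$, the line bundle $\sO(\Sigma-\gamma)$ is trivial on the fibers. As $R\pi_*\sO_{\bS}=\sO_X$, it is pulled back from $X\times T$, and restriction to $Y_\infty\times T$ shows that it is trivial.

The space $\sH_{r\eta}$ is the space $\sH$ of monic polynomials. Since $m^j(x)\ge0$, we have $\sO(\beta)\subset\sO(r\eta)$, and this gives the inclusion $\sH_\beta\subset\sH$ of the introduction.

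\subsection{Semistable sheaves}
Let $\vt$ be a real valued additive function on an abelian category. We call an object \emph{$\vt$-semistable} if $\vt$ vanishes on it and is $\le0$ on its subobjects. These objects form an abelian subcategory, whose simple objects are called \emph{$\vt$-stable}.

Let $\sA$ be the category of coherent sheaves on $S$ with proper support. For $F\in\sA$, the lengths at the generic points of curves define a curve $\Div F$ in $S$, of class $[F]=c_1(F)$. If $F$ is pure of dimension one, $\Div F$ is the Fitting support, that is, the zero scheme of the determinant of a two-term locally free resolution. The latter description applies to flat families. Put $v(F)=([F],\chi(F))$. For any real divisor class $b$ on $\bS$ put
\[
\vt_b(F)=\chi(F)+b\cdot[F].
\]
A $\vt_b$-semistable sheaf has no zero-dimensional subsheaf. Let $\fM_b(v)$ be the stack of $\vt_b$-semistable sheaves with invariants $v=(\gamma,\chi)$.

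\begin{lemma}
The stack $\fM_b(v)$ is of finite type. It has a coarse moduli space $M_b(v)$ of S-equivalence classes, and $\Div:M_b(v)\to\sH_\gamma$ is projective.
\end{lemma}

\begin{proof}
Subcurves of members of $\sH_\gamma$ have bounded degree, so they lie in finitely many classes $\gamma'$. Only the signs of $l+b\cdot\gamma'$, for $l\in\Z$, enter the definitions. We may therefore assume that $b$ is rational. Choose an integral divisor $A$ with $H=A-b$ ample. Then $\vt_b(F)=\chi(F(A))-H\cdot[F]$. So $F$ is $\vt_b$-(semi)stable exactly when $F(A)$ is Simpson $H$-(semi)stable of slope $1$. Such sheaves on $\bS$ are bounded and have a projective coarse moduli space in every characteristic \cite{Sim94,Lan04}. Now $M_b(v)$ is the inverse image of the open subscheme $\sH_\gamma$ under the support map to the Hilbert scheme of curves on $\bS$.
\end{proof}

As usual, over the stable locus $\fM_b(v)\to M_b(v)$ is a $\mathbb G_m$-gerbe.

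\section{Fibers of the parabolic Hitchin map}\label{sec3}

In this section $\pi$ denotes the projection $S\to X$. It is affine over $X\setminus D$.

\subsection{Local analysis}\label{sub:local}
Fix $x\in D$ and omit it from the notation. Choose an affine neighborhood $V$ with $V\cap D=\{x\}$ and an \'etale map $t:V\to\A^1$ with $t^{-1}(0)=\{x\}$. Trivialize $L$ by $dt/t$, so that $\lambda$ becomes a function. Then $S_V=\pi^{-1}(V)$ is pulled back from the same construction over $\A^1$, which we now describe. In this subsection the indices are numbered in the order of the blow-ups. Put
\[
\lambda_j=\lambda-\xi_j,\qquad s_i=\frac{t}{\lambda_1\cdots\lambda_{i-1}},\qquad y_i=\frac{\lambda_i}{s_i}=\frac1{s_{i+1}},\qquad w=y_\sigma=\frac{\lambda_1\cdots\lambda_\sigma}{t}.
\]
The $i$-th blow-up replaces the chart $\Spec k[\lambda,s_i]$, in which the strict transform of the fiber is $s_i=0$, by the two charts $U_i=\Spec k[s_i,y_i]$ and $\Spec k[\lambda,s_{i+1}]$. So $S_V$ is covered by $U_1,\dots,U_\sigma$, and $U_i\cap U_{i+1}=\{y_i\ne0\}\subset U_i$. The function $w$ defines a morphism $\rho^{-1}(Y|_V)\to\PP^1$ with polar divisor $f_x$. Consequently
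\begin{equation}\label{eq:proper}
(\rho,w):S_V\longrightarrow Y|_V\times\A^1\quad\text{is proper.}
\end{equation}
The divisors $e_j$ and $e_j'=\operatorname{div}(\lambda_j)-e_j$ have the following equations on $U_i$:
\[
\begin{array}{c|ccc}
&j<i&j=i&j>i\\\hline
e_j&\lambda_j&s_i&1\\
e_j'&1&y_i&\lambda_j
\end{array}
\]
Thus $\sum e_j=\operatorname{div}(t)$, and $e_i'\cap e_j=\emptyset$ for $i<j$. Moreover $U_i$ is the complement of $\bigcup_{j<i}e_j'\cup\bigcup_{j>i}e_j$, so that $(U_1\cup\dots\cup U_i)\cap U_{i+1}=U_i\cap U_{i+1}$. By Mayer--Vietoris, the cohomology of a quasi-coherent sheaf $G$ on $S_V$ is computed by the complex
\begin{equation}\label{eq:MV}
\bigoplus_{i=1}^\sigma G(U_i)\longrightarrow\bigoplus_{i=1}^{\sigma-1}G(U_i\cap U_{i+1}).
\end{equation}
In particular $R^i\pi_*=0$ for $i\ge2$. For $I\subset\{1,\dots,\sigma\}$ write $e_I=\sum_{j\in I}e_j$ and $\lambda_I=\prod_{j\in I}\lambda_j$.

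\begin{proposition}\label{cohom}
We have $H^0(S_V,\sO)=\sO(V)[\lambda,w]$. For every $I$, the space $H^0(S_V,\sO(-e_I))$ is the ideal $(t,\lambda_I)$ of this ring, and $H^1(S_V,\sO(-e_I))=0$.
\end{proposition}

\begin{proof}
By flat base change we may take $V=\A^1$. Grade everything by $\deg t=1$ and $\deg\lambda=0$, so that $\deg s_i=1$ and $\deg y_i=-1$. Fix a degree $n$. Let $\epsilon_j=1$ for $j\in I$ and $\epsilon_j=0$ otherwise, and put
\[
q_i=t^n\prod_{j\le i}\lambda_j^{\epsilon_j-n}\qquad(0\le i\le\sigma).
\]
The sections of $\sO(-e_I)$ of degree $n$ over $U_i\cap U_{i+1}$ are $k[\lambda]q_i$. Over $U_i$ they are $k[\lambda]q_{i-1}$ if $n\ge1$, and $k[\lambda]q_i$ if $n\le0$. So restriction to $U_i\cap U_{i+1}$ is bijective from $U_{i+1}$ in the first case, and from $U_i$ in the second. Hence \eqref{eq:MV} is surjective in degree $n$. Its kernel is generated by $q_0=t^n$ if $n\geq1$, and by $q_\sigma=\lambda_Iw^{-n}$ if $n\leq0$.
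\end{proof}

The next statement holds for every ordering of the $e_j$. This is why the order of the blow-ups can be chosen independently of the flag.

\begin{proposition}\label{generate}
For any permutation $\tau$, the line bundles $\sO(-e_{\tau(1)}-\dots-e_{\tau(j)})$ with $0\le j<\sigma$ generate the quasi-coherent derived category of $S_V$. So do their duals.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the thick subcategory they generate. By a \emph{chain from} a line bundle $K$ we mean a sequence $K(-e_{\tau'(1)}-\dots-e_{\tau'(j)})$, $0\le j\le\sigma$, for a permutation $\tau'$. Its last term is isomorphic to $K$, so $\mathcal C$ contains a chain from $\sO$. For $i<j$, the disjoint divisors $e_i'\sim-e_i$ and $e_j$ give a Koszul sequence
\[
0\to K(-e_j)\to K\oplus K(-e_i-e_j)\to K(-e_i)\to0.
\]
So two adjacent steps of a chain in $\mathcal C$ can be interchanged. Thus if $\mathcal C$ contains one chain from $K$, it contains all of them. Rotating a chain which starts with $K,K(-e_i)$ then gives a chain from $K(-e_i)$. By induction, and since $\sum e_j\sim0$, all $\sO(\sum c_je_j)$ with $c_j\in\Z$ lie in $\mathcal C$. One of these is ample, because $S_V$ is open in an iterated blow-up of the affine surface $Y|_V$. The integral powers of an ample line bundle generate. Dualizing gives the last assertion.
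\end{proof}

\begin{example}\label{ex:base}
Let $\xi=0$, and let the multiplicities, in the order of the blow-ups, be $n_1\ge\dots\ge n_\sigma$. Put $N_i=n_1+\dots+n_i$. If $f(t,\lambda)$ is the equation of $X_a$, then that of $\Sigma_a$ on $U_i$ is
\[
f(s_i^iy_i^{i-1},s_iy_i)\big/s_i^{N_i}y_i^{N_{i-1}}.
\]
A monomial $t^u\lambda^{r-j}$ contributes no pole on any chart exactly when $iu+r-j\ge N_i$ for all $i$, that is, when $j\le\sum_l\min(u,n_l)$. Hence $\sH_\beta$ is the parabolic Hitchin base of \cite{BK18,SWW}, as observed in \cite{LL25}.

For multiplicities $(2,1)$ and $f=\lambda^3+t^2$, the equations are $s_1y_1^3+1$ and $y_2+s_2$. So $\Sigma_a$ is smooth over $x$, although the Newton polygon is not the generic one. For multiplicities $(1,1)$ and $f=\lambda(\lambda-t)$, the first equation is $s_1y_1(y_1-1)$, and $\Sigma_a$ contains a $(-2)$-curve joining the two branches.
\end{example}

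\subsection{Parabolic Higgs bundles as modules}
We return to the numbering given by the flags. Put
\[
\sT^j(x)=\sO_S(-e_1(x)-\dots-e_j(x)),\qquad \sT=\sO_S\oplus\bigoplus_{x\in D}\bigoplus_{j=1}^{\sigma_x-1}\sT^j(x),\qquad\Lambda=\pi_*\sE nd(\sT).
\]
Let $\sB$ be the abelian category of left $\Lambda$-modules which are coherent over $\sO_X$. The summands of $\sT$ decompose $M\in\sB$ into sheaves $E$ and $E^j(x)$. We set $E^0(x)=E$ and $E^{\sigma_x}(x)=E\otimes\sO_X(-x)$.

\begin{proposition}\label{modules}
The objects of $\sB$ which are locally free over $\sO_X$ are the $\xi$-parabolic Higgs bundles, of arbitrary rank and type.
\end{proposition}

\begin{proof}
Over $X\setminus D$ the algebra $\Lambda$ is a matrix algebra over $\pi_*\sO_Y$, so its modules are Higgs sheaves. Over $V$ the summands belonging to other marked points are copies of $\sO$, and can be ignored. Identify $\sT^0$ with $\sT^\sigma$ by multiplication by $t$. The inclusions $u_j:\sT^j\to\sT^{j-1}$ and the maps $v_j=\lambda_j:\sT^{j-1}\to\sT^j$ form two opposite cycles. For $0\leq i<j<\sigma$ and $I=\{i+1,\dots,j\}$, Proposition \ref{cohom} gives
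\[
\Hom(\sT^i,\sT^j)=(t,\lambda_I),\qquad\Hom(\sT^j,\sT^i)=(1,\lambda_{I^c}/t).
\]
These generators are the paths along the two cycles. Also $\lambda=u_jv_j+\xi_j$, and $w$ is the product of all $v_j$. So $\Lambda|_V$ is generated over $\sO_V$ by the idempotents, the $u_j$ and the $v_j$.

A locally free module embeds in its localization at $t$. It is therefore a Higgs bundle on $V\setminus\{x\}$ together with lattices $E^j$ which are stable under these generators. This means that $E^j\subset E^{j-1}$ and $(\lambda-\xi_j)E^{j-1}\subset E^j$ for $1\le j\le\sigma$, where $E^\sigma=tE^0$. These are the conditions defining a $\xi$-parabolic Higgs bundle.
\end{proof}

We recall the tilting theorem \cite[\S3.1]{BV03}. If a vector bundle $G$ on a quasi-compact separated scheme generates the quasi-coherent derived category and has no higher self-extensions, then $\RHom(G,-)$ is an equivalence onto the derived category of $\End(G)$-modules. By Propositions \ref{cohom} and \ref{generate}, and since $\sO(e_I)\cong\sO(-e_{I^c})$ on $S_V$, this applies to $\sT^\vee$ locally over $X$. Hence the adjoint functors
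\[
\Phi(F)=R\pi_*(\sT\otimes F),\qquad\Psi(M)=\sT^\vee\otimes^L_{\pi^{-1}\Lambda}\pi^{-1}M
\]
are inverse equivalences of quasi-coherent derived categories. We write $\Phi^i$ and $\Psi^i$ for their cohomology functors.

\begin{lemma}\label{amplitude}
For $F\in\sA$, we have $\Phi^iF\in\sB$, these vanish for $i\neq0,1$, and $\Phi^1F$ is $\sO_X$-torsion. For $M\in\sB$, we have $\Psi^iM\in\sA$, these vanish for $i\ne-1,0$, and $\Phi^0\Psi^{-1}M=0$.
\end{lemma}

\begin{proof}
The first assertion holds because the support of $F$ is proper, $R^i\pi_*=0$ for $i\geq2$, and $\pi$ is affine off $D$. Next, $\Lambda$ is finite over $\pi_*\sO_S$ and hence noetherian. So $M$ has local resolutions by finitely generated projective modules, and the $\Psi^iM$ are coherent. They are supported on the inverse image of the support of $M$ in $\Spec_X\pi_*\sO_S$. That support is finite over $X$, so its inverse image is proper by \eqref{eq:proper}. Finally, $\Phi\Psi M=M$ gives exact sequences
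\[
0\to\Phi^1\Psi^{i-1}M\to H^i(M)\to\Phi^0\Psi^iM\to0.
\]
They show that $\Phi^0\Psi^{-1}M=0$, and that $\Phi(\Psi^iM)=0$ for $i\ne-1,0$.
\end{proof}

\subsection{Intermezzo on stability}
In an abelian category with an additive function $\vt$, call an object \emph{negative} if $\vt<0$ on all its nonzero subobjects. Call it \emph{positive} if $\vt>0$ on all its nonzero quotients. The following lemma will be used three times.

\begin{lemma}\label{exchange}
Let $\Phi$ and $\Psi$ be inverse equivalences between triangulated categories with bounded t-structures. Let $\vt$ denote additive functions on the two categories which correspond under $\Phi$. Suppose that each functor sends every object of the heart to a complex in degrees $-1,0,1$ whose $H^{-1}$ is negative and whose $H^1$ is positive. Then $\Phi$ and $\Psi$ restrict to inverse exact equivalences between the categories of $\vt$-semistable objects of the two hearts.
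\end{lemma}

\begin{proof}
Let $F$ be semistable. If $K=H^1\Phi F\ne0$, the nonzero map $\Phi F\to K[-1]$ gives a nonzero map $F\to H^{-1}\Psi K$. Its image is a quotient of $F$ with $\vt<0$, which is impossible. If $K=H^{-1}\Phi F\ne0$, the map $K[1]\to\Phi F$ gives a nonzero map $H^1\Psi K\to F$. Its image is a subobject with $\vt>0$, which is also impossible. So $\Phi F$ lies in the heart.

Consider an exact sequence $0\to G\to\Phi F\to G'\to0$. Applying $\Psi$ gives $H^{-1}\Psi G=0$ and an exact sequence $0\to H^{-1}\Psi G'\to H^0\Psi G\to F$. If $F'\subset F$ is the image of the last map, then
\[
\vt(G)=\vt(H^{-1}\Psi G')+\vt(F')-\vt(H^1\Psi G)\le0.
\]
Thus $\Phi F$ is semistable. The hypotheses are symmetric in $\Phi$ and $\Psi$.
\end{proof}

To pass to families we use the following criterion \cite[Lemma 4.3]{Bri99}.
\begin{itemize}
\item[(F)] Let $Z\to T$ be a flat morphism of $k$-schemes of finite type. A bounded coherent complex on $Z$ whose derived restriction to each closed fiber is a sheaf is itself a sheaf, flat over $T$.
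\end{itemize}

\subsection{Parabolic BNR correspondence}

\begin{proof}[Proof of Theorem \ref{main1}]
\emph{Objects.} Let $b$ be as in \eqref{eq:b}, and define $\vt$ on $\sB$ by
\[
\vt(M)=\chi(E)+(g-1-\mu)\rk E+\sum_{x,j}\alpha_j(x)\big(\chi(E^{j-1}(x))-\chi(E^j(x))\big).
\]
Since $\chi(F(-e))=\chi(F)-e\cdot[F]$ for any divisor $e$, we have $\vt(\Phi F)=\vt_b(F)$.

The function $\vt$ is strictly positive on nonzero torsion modules. It suffices to check this for a module supported at one point, and off $D$ it is clear. At $x\in D$, let $l_j$ be the length of $E^j(x)$. Then $l_\sigma=l_0$, and
\[
\vt(M)=(1+\alpha_1-\alpha_\sigma)l_0+\sum_{j=1}^{\sigma-1}(\alpha_{j+1}-\alpha_j)l_j>0.
\]
It follows that $\vt$-semistable modules are locally free, and that for a locally free module it suffices to test saturated submodules. These are the $\theta$-invariant subbundles with their induced chains, and on them $\vt=\pdeg-\mu\rk$. So the $\vt$-semistable objects of $\sB$ are the semistable $\xi$-parabolic Higgs bundles of slope $\mu$.

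We check the hypotheses of Lemma \ref{exchange}, for the bounded complexes with cohomology in $\sA$ and in $\sB$, using Lemma \ref{amplitude}. The module $\Phi^1F$ is torsion, and hence positive. If $0\ne K\subset\Psi^{-1}M$, then $\Phi^0K=0$ by left exactness. So $\Phi^1K\neq0$ and $\vt_b(K)=-\vt(\Phi^1K)<0$. Thus $\Psi^{-1}M$ is negative.

Therefore $\Phi$ is an equivalence from the abelian category of $\vt_b$-semistable sheaves to that of semistable $\xi$-parabolic Higgs bundles of slope $\mu$. In particular it preserves stability and S-equivalence. The image of $F$ has rank $[F]\cdot\ff$, multiplicities $[F]\cdot e_j(x)$, and $\chi(E)=\chi(F)$. By \eqref{eq:beta}, the numerical invariants match as claimed.

\emph{Families.} Let $T$ be an affine $k$-scheme of finite type, and allow $\xi_j(x)\in\sO(T)$. Blowing up sections gives a smooth family $S_T\to T$, with the charts of Subsection \ref{sub:local} over $\sO(T)$. The proofs of Propositions \ref{cohom} and \ref{generate} apply unchanged. They show that $\Lambda$ is flat over $T$ and commutes with base change. Proposition \ref{modules} also holds: the inclusions $E^j\subset E^{j-1}$ of vector bundles are injective on each fiber, so their cokernels are flat over $T$. As in Lemma \ref{amplitude}, $\Phi$ and $\Psi$ are inverse equivalences between bounded coherent complexes with support proper over $T$ and bounded complexes of $\Lambda$-modules with $\sO_{X\times T}$-coherent cohomology. By flatness they commute with derived base change in $T$. Criterion (F) now shows that they exchange flat families of semistable objects. This gives the isomorphism of stacks, and with it that of coarse moduli spaces.

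\emph{Supports.} Let $F$ be such a family, with $[F]=\beta$. By the argument of Subsection \ref{sub:curves}, $\Div F=\Sigma_{a'}$ for a unique family $a'$ of monic polynomials of degree $r$. Over $(X\setminus D)\times T$ we have the usual resolution
\[
0\to\pi^*(E\otimes L^{-1})\xrightarrow{\ \lambda-\theta\ }\pi^*E\to F\to0.
\]
So there $a'$ and $\det(\lambda-\theta)$ generate the same ideal. Being monic of the same degree, they are equal there, and hence on $X\times T$. Thus $h=\Div$ as morphisms to $\sH_\beta\subset\sH$.
\end{proof}

Let $C$ be an integral curve in $S$. A flat family of pure sheaves with Fitting support $C\times T$ is a family of torsion-free $\sO_C$-modules of rank one. Conversely, the Fitting support of such a family agrees with $C\times T$ along the smooth locus of $C$, and hence everywhere, since both are relative Cartier divisors. These sheaves are $\vt_b$-stable for any $b$ such that $\vt_b$ vanishes on them. So the fiber of $M_b(v)$ over $C$ is $\bJ(C)$, which is integral of dimension $p_a(C)$ by \cite{AIK77}. With $p_a(\Sigma_a)=1+\beta^2/2$ and \eqref{eq:bun} we get the following, which over $\mathbb C$ is due to \cite{LL25}.

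\begin{corollary}\label{integral}
If $\Sigma_a$ is integral, then $h^{-1}(a)$ is the compactified Jacobian of $\Sigma_a$ of degree $d+(r^2-r)(g-1)+\frac12\sum_x\big(r^2-\sum_jm^j(x)^2\big)$.
\end{corollary}

\section{Global nilpotent cone and dimensions of the fibers}\label{sec4}

Part (b) below is proved by Laumon's argument \cite{Lau88}. We include it to show that it is valid for all types and in every characteristic.

\begin{proposition}\label{dim}
Suppose that $\fHiggs$ is nonempty.
\begin{enumerate}
\item[(a)] Locally in the smooth topology, $\fHiggs$ is cut out by $c$ equations in a smooth stack of dimension $\beta^2+1+c$, for some $c$.
\item[(b)] Every fiber of $\fHiggs\to\sH_\beta$ has dimension at most $\beta^2/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Semistability is open, so we may disregard it.

(a) Work over a quasi-compact open substack of $\Bun_P$. Choose a nonempty reduced divisor $Z\subset X\setminus D$ such that $H^1(\SPEnd(\sE)\otimes L(Z))=0$ on this substack. The $\xi$-parabolic Higgs fields with additional simple poles on $Z$ form an affine bundle over it, of rank $\beta^2/2+r^2\deg Z$. We must impose the vanishing of the residues on $Z$. By the residue theorem, the sum of their traces is $-\sum m^j(x)\xi_j(x)$, and this constant is zero because $\fHiggs\ne\emptyset$. So $c=r^2\deg Z-1$ equations suffice.

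(b) Let $U\to\Bun_P$ be a smooth morphism from a smooth variety. We must show that the Higgs fields over $U$ with a given characteristic polynomial form a scheme of dimension at most $\dim U$. Consider the scheme over $U$ of pairs $(z,\theta)$, where $z\in\A^1$ and $\theta$ is $z\xi$-parabolic, with its map to $\A^1\times\sH$. The local fiber dimension is upper semicontinuous and invariant under scaling of $(z,\theta)$. Every scaling orbit has a point with $(z,\theta)=(0,0)$ in its closure. So it suffices to treat $\xi=0$ and nilpotent $\theta$.

The Kodaira--Spencer maps $T_uU\to H^1(\PEnd(\sE_u))$ are surjective. By Serre duality the strongly parabolic Higgs fields form a closed subscheme of $T^*U$. Let $W$ be a reduced irreducible component of the nilpotent locus. After shrinking $W$, it is smooth, and the $\ker\theta^i$ are subbundles on $X\times W$ in constant relative position to the flags. The two filtrations can then be split simultaneously, locally on $X\times W$. So the deformation of $\sE$ along a tangent vector of $W$ is given by a \v Cech cocycle $(\phi_{jl})$ in $\PEnd(\sE)$ which preserves each $\ker\theta^i$. Then $\theta\phi_{jl}$ maps $\ker\theta^i$ into $\ker\theta^{i-1}$, whence $\tr(\theta\phi_{jl})=0$. This says that the Liouville form of $T^*U$ vanishes on $W$. So does its differential, which is nondegenerate in every characteristic. Hence $\dim W\le\dim U$.
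\end{proof}

\section{Generic fibers of the parabolic Hitchin map}\label{sec5}

\subsection{Reflections}
Let $Q$ be either a line bundle on a $(-2)$-curve in $S$, viewed on $\bS$, or the structure sheaf of an integral projective curve with trivial dualizing sheaf. Then $Q$ is spherical. By \cite[Proposition 2.10]{ST01}, the functors
\[
\Tw G=\Cone\big(\RHom(Q,G)\otimes Q\to G\big),\qquad\Tw'G=\Cone\big(G\to\RHom(G,Q)^*\otimes Q\big)[-1]
\]
are inverse autoequivalences of the bounded coherent derived category. For a sheaf $G$, both complexes lie in degrees $-1,0,1$, and
\begin{equation}\label{eq:twist}
\begin{aligned}
H^{-1}\Tw G&=\ker\big(\Hom(Q,G)\otimes Q\to G\big),&H^1\Tw G&=\Ext^2(Q,G)\otimes Q,\\
H^1\Tw'G&=\coker\big(G\to\Hom(G,Q)^*\otimes Q\big),&H^{-1}\Tw'G&=\Ext^2(G,Q)^*\otimes Q.
\end{aligned}
\end{equation}
In particular $\Hom(Q,H^{-1}\Tw G)=0=\Hom(H^1\Tw'G,Q)$. Both functors are Fourier--Mukai transforms. By (F), if they send the members of a flat family to sheaves, these again form a flat family.

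From now on $b$ may be any real divisor class.

\begin{proposition}\label{reflect}
Let $R\subset S$ be a $(-2)$-curve, and let $v=(\gamma,\chi)$. Let $Q$ be the line bundle on $R$ for which $\epsilon=\vt_b(Q)$ lies in $[0,1)$.
\begin{enumerate}
\item[(a)] If $\epsilon>0$, then $\fM_b(v)\cong\fM_{b+\epsilon R}\big(v+(\gamma\cdot R)v(Q)\big)$. The isomorphism preserves stability and adds $(\gamma\cdot R)R$ to $\Div F$.
\item[(b)] If $\epsilon=0$ and $\gamma\cdot R<0$, then $F\mapsto F\oplus Q$ is a finite bijective morphism $M_b(v-v(Q))\to M_b(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Riemann--Roch, $\chi(F,Q)=\chi(Q,F)=-[F]\cdot R$.

(a) Put $b'=b+\epsilon R$. The functor $\Tw'$ has the stated effect on $v$ and on $\Div$, and $\vt_{b'}(\Tw'F)=\vt_b(F)$. For twists on $R\cong\PP^1$ we have
\[
\vt_b(Q(i))=i+\epsilon,\qquad\vt_{b'}(Q(i))=i-\epsilon.
\]
So a sum of copies of $Q$ is positive for $\vt_b$ and negative for $\vt_{b'}$. By \eqref{eq:twist}, $H^{-1}\Tw G$ is a sum of $Q(i)$ with $i\le-1$, so it is negative for $\vt_b$. Likewise $H^1\Tw'G$ is a sum of a zero-dimensional sheaf and of $Q(i)$ with $i\ge1$, so it is positive for $\vt_{b'}$. Apply Lemma \ref{exchange}.

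(b) For a semistable $F$ of class $v$ we have $\chi(Q,F)>0$. By Serre duality there is a nonzero map $Q\to F$ or $F\to Q$. As $Q$ is stable, it is a Jordan--H\"older factor of $F$. So the morphism is bijective. It is proper because both spaces are proper over $\sH_\gamma$.
\end{proof}

Call $b$ \emph{admissible} if it arises from \eqref{eq:b} by finitely many changes $b\mapsto b+\epsilon R$ as in (a). For admissible $b$ and $\gamma\neq0$, any nonempty $\fM_b(\gamma,\chi)$ is isomorphic to a stack of semistable $\xi$-parabolic Higgs bundles of some type. This isomorphism preserves $\gamma^2$ and the fibers of $\Div$. Hence Proposition \ref{dim} holds for $\fM_b(\gamma,\chi)$, with $\gamma$ in place of $\beta$.

The next lemma is Atiyah's theorem \cite{Ati57} for smooth curves; for singular ones compare \cite{BuK06}. We need it in all characteristics.

\begin{lemma}\label{atiyah}
Let $C\subset S$ be an integral curve of arithmetic genus one, and let $m_0>0$ and $\chi_0$ be coprime. Every stable $\sO_C$-module with $\chi/\rk=\chi_0/m_0$ has rank $m_0$. The reduced moduli space of these sheaves is isomorphic to $C$. In particular it is isomorphic to $\bJ(C)$.
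\end{lemma}

\begin{proof}
We have $\omega_C\cong\sO_C$, and stability is defined by $\vt=m_0\chi-\chi_0\rk$. Tensoring by a line bundle, we may assume that $0<\chi_0\le m_0$. Take $Q=\sO_C$. Then $\Tw$ carries $\vt$ to $\vt'=(m_0-\chi_0)\chi-\chi_0\rk$, and the $\Ext^2$ terms in \eqref{eq:twist} vanish. A nonzero subsheaf of a trivial bundle has $\chi\le0<\rk$, so $H^{-1}\Tw G$ is negative for $\vt'$. A nonzero quotient $K$ of $H^1\Tw'G$ is globally generated and has no nonzero map to $\sO_C$. So $H^1(K)=0$ and $K$ is not a trivial bundle, whence $\chi(K)=h^0(K)>\rk K$ and $\vt(K)>0$.

By Lemma \ref{exchange} we may replace $(m_0,\chi_0)$ by $(m_0-\chi_0,\chi_0)$. Repeating these two steps, we reach $(0,1)$, where $\vt=-\rk$ and the stable objects are the points of $C$. All the functors used, and their inverses, preserve flat families. The last assertion follows from the case $m_0=1$.
\end{proof}

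\subsection{Arbitrary parabolic data}

We will use the following observation.
\begin{itemize}
\item[($*$)] Let $M\to\sI$ be proper and surjective, where $\sI$ admits a finite bijective morphism from $\A^n$. Suppose that every irreducible component of $M$ dominates $\sI$ and that the fiber over a generic closed point is irreducible. Then $M$ is irreducible and all fibers are connected.
\end{itemize}
Indeed, two components would give two disjoint nonempty open subsets of a generic fiber. For connectedness we may pull back to $\A^n$, which changes nothing topologically, and assume that $M$ is reduced. The finite part of the Stein factorization is then a generically bijective map from an integral variety to a normal one. So it is purely inseparable, and hence bijective.

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Step 1: reduction to a nef class.} By Theorem \ref{main1}, $\Higgs=M_b(v)$ with $v=(\gamma,\chi)$ and $\gamma=\beta$. Suppose that $\gamma$ is not nef on $\bS$. An integral curve $R$ with $\gamma\cdot R<0$ is a component of each member of $\sH_\gamma$, so it is a $(-2)$-curve in $S$. Proposition \ref{reflect} replaces $\gamma$ by $\gamma-cR$ with $c>0$. The new moduli space is nonempty and the new $b$ is admissible. Since the degree with respect to an ample divisor drops, the process stops.

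We obtain a finite bijective morphism $M_b(v)\to\Higgs$, where now $b$ is admissible and $\gamma$ is nef, possibly zero. On supports it adds a fixed sum of $(-2)$-curves, which is an affine linear embedding $\sH_\gamma\to\sH_\beta$. Suppose that $\Higgs$ has a stable point. If a step of kind (b) occurs, then at the first such step this point must be $Q$, and we end with $v=0$. Otherwise the morphism is an isomorphism which preserves stability. For $v=0$ the moduli space is a point and there is nothing to prove. So it suffices to prove (1) and (2) for $M_b(v)$ with $\gamma$ nef and nonzero.

By Proposition \ref{classify}, a generic $\Sigma\in\sH_\gamma$ is of one of the following types:
\begin{enumerate}
\item[(I)] an integral curve;
\item[(II)] $C_1+\dots+C_m$, where $m\ge2$ and the $C_i$ are distinct integral members of a base point free pencil $|C|$ of arithmetic genus one;
\item[(III)] $R+C_1+\dots+C_m$, with the $C_i$ as in (II) and $R$ a $(-2)$-curve with $R\cdot C=1$.
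\end{enumerate}
In types (II) and (III), $\dim\sH_\gamma=m$.

\emph{Step 2: generic fibers in types (I) and (III).} In type (I) the fiber is $\bJ(\Sigma)$. In type (III), let $F$ be a semistable sheaf with Fitting support $R+\sum_{i\in I}C_i$, where $I\neq\emptyset$. For $i\in I$, let $F_i$ be the largest subsheaf and $F^i$ the largest pure quotient supported on $C_i$. The map $F_i\to F^i$ is injective. Its cokernel has length $1$ if $F$ is invertible at the node $R\cap C_i$, and is zero otherwise. We have
\begin{equation}\label{eq:node}
\vt_b(F_i)\le0\le\vt_b(F^i),\qquad\vt_b(F_i)\equiv\vt_b(F^i)\equiv b\cdot C\pmod\Z.
\end{equation}

Suppose that $b\cdot C\in\Z$. Then one of the inequalities is an equality, so $F$ is not stable. Stable sheaves have connected support. Hence all Jordan--H\"older factors of a semistable sheaf with support $\Sigma$ have irreducible support. Also $b\cdot R\in\Z$, because $\vt_b(v)=0$. Taking direct sums, together with the unique line bundle on $R$ with $\vt_b=0$, gives a bijective morphism from $\prod\bJ(C_i)$ to the fiber. This fiber has no stable point.

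Suppose that $b\cdot C\notin\Z$, and let $\Div F=\Sigma$. By \eqref{eq:node}, $F$ is invertible at the nodes $R\cap C_i$ and $0<\vt_b(F^i)<1$. This determines each $\chi(F^i)$, and then the degree of $F|_R$. Conversely every such $F$ is stable, since a proper nonzero saturated subsheaf is either a sum of some $F_i$ or the kernel of the map onto a sum of some $F^i$. The dual graph of $\Sigma$ is a tree, so the gluing is unique up to isomorphism. Thus restriction and gluing are inverse isomorphisms between the reduced fiber and $\prod\bJ(C_i)$.

\emph{Step 3: all fibers in types (I) and (III).} In both types $n:=\dim\sH_\gamma=1+\gamma^2/2$. By Proposition \ref{dim}(b), $\dim\fM_b(v)\le\gamma^2+1$. By part (a) the stack is then a local complete intersection of pure dimension $\gamma^2+1$. It is Cohen--Macaulay with fibers of the expected dimension, so it is flat over $\sH_\gamma$. Hence every component of $M_b(v)$ dominates $\sH_\gamma$. By Step 2 and ($*$), $M_b(v)$ is irreducible of dimension $2n$ and maps onto $\sH_\gamma$ with connected fibers. If there is a stable point, then stable points are dense, which excludes the case $b\cdot C\in\Z$ of type (III).

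Every component of a fiber has dimension at least $n$. For the opposite inequality, note that the fiber over any $\Sigma$ is covered by finitely many images of products of spaces of stable sheaves, with supports $\Sigma_i$ such that $\sum\Sigma_i=\Sigma$. By Proposition \ref{dim}(b) and Lemma \ref{ell}, such a product has dimension at most $\sum(1+\Sigma_i^2/2)\le n$.

\emph{Step 4: type (II).} Let $\phi:\bS\to\PP^1$ be given by $|C|$. It contracts $B$ to a point, which we call $\infty$. As $\dim\sH_\gamma=m$, the members of $\sH_\gamma$ are exactly the pull-backs of effective divisors of degree $m$ on $\A^1$. By adding generic fibers, we see that the same holds in every degree $m'\leq m$.

Write $-b\cdot C=\chi/m=\chi_0/m_0$ in lowest terms. Put $v_0=(m_0[C],\chi_0)$, so that $v=nv_0$ for an integer $n$. A semistable sheaf of class $v$ is the direct sum of its parts on the individual fibers of $\phi$. Each part is semistable, so its class is a multiple of $v_0$. On a stable sheaf supported in a fiber, $\phi$ acts as a scalar, so the sheaf is a module over that fiber. If the fiber is integral, Lemma \ref{atiyah} shows that these stable sheaves have class $v_0$ and are parametrized by its compactified Jacobian.

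By Proposition \ref{dim}, the components of $\fM_b(lv_0)$ have dimension at least $1$, while the fibers of $\Div$ have dimension at most $0$. So $\Div$ is nonconstant on each component. For $l=1$ the image of $\Div$ is the curve $\{m_0\phi^{-1}(z):z\in\A^1\}$. By ($*$), $M_b(v_0)$ is an irreducible surface, whose fibers are connected curves.

We claim that the direct sum morphism $M_b(v_0)^l\to M_b(lv_0)$ is surjective for $1\le l\le n$. It is proper, so it suffices to show that its image contains a generic member $F$ of each component of $\fM_b(lv_0)$. If $F$ meets several fibers of $\phi$, this follows by induction on $l$. Otherwise $F$ lies on a single fiber. This fiber varies with $F$, so it is integral, and all Jordan--H\"older factors of $F$ have class $v_0$. This proves the claim.

Hence $M_b(v)$ is irreducible. Identify $\sH_\gamma$ with the space of monic polynomials of degree $m$. The image of $\Div$ is that of the finite injective map $q\mapsto q^{m_0}$ on monic polynomials of degree $n$. Every fiber is the image of a product of $n$ connected curves. A generic fiber is a bijective image of $\prod_{i=1}^n\bJ(C_i)$. So $\dim M_b(v)=2n$, and all fibers are connected and of pure dimension $n$. A stable point exists only if $n=1$, and then Lemma \ref{atiyah} gives the isomorphism in (2).

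\emph{Step 5: smoothness.} In each type the $C_i$ are generic members of their linear systems. By Lemma \ref{smooth} they are smooth unless $g=0$ and $p\in\{2,3\}$. The components of $(X_a)_{\rm red}$ are birational to the components of $\Sigma_a$ which dominate $X$. These are the $C_i$ and some rational curves. Together with the following example, this proves (3).
\end{proof}

\begin{example}
Let $p\in\{2,3\}$, $X=\PP^1$, $r=p$, $\deg D=6-p$ and $\xi=0$, with full flags. By Example \ref{ex:base},
\[
\sH_\beta=\bigoplus_{j=1}^pH^0\big(X,\omega_X^j((j-1)D)\big)=H^0\big(X,\omega_X^p((p-1)D)\big)\cong k.
\]
For $a\ne0$ the spectral curve is $\lambda^p+a_p=0$, where the section $a_p$ of $L^p$ has simple zeros at the points of $D$. The local equations show that $\Sigma_a$ is integral, and $\beta^2=0$. So $h^{-1}(a)\cong\bJ(\Sigma_a)$ is a curve. But $X_a$ is purely inseparable over $\PP^1$, so $\widetilde X_a\cong\PP^1$ and $\Pic^0(\widetilde X_a)$ is a point.
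\end{example}

\subsection{The case \texorpdfstring{$g\ge2$}{g at least 2}}

\begin{proof}[Proof of Theorem \ref{main3}]
An integral curve in $S$ either is contracted by $\pi$ or has genus at least $2$. So there are none of arithmetic genus one, and every $(-2)$-curve has class $e_i(x)-e_j(x)$ with $i$ blown up before $j$. Its intersection with $\beta$ is $m^i(x)-m^j(x)\ge0$. Hence $\beta$ is nef and of type (I). Corollary \ref{integral} shows that $\Higgs\neq\emptyset$. By Step 3 above, $\fHiggs\to\sH_\beta$ is flat and surjective, and every fiber of $\Higgs$ has dimension $\dim\sH_\beta$.

Let $\Sigma_a=\sum n_iC_i$, with $C_i$ integral and with normalizations $\widetilde C_i$. By Lemma \ref{ell},
\[
\dim\Pic(\widetilde X_a)=\sum g(\widetilde C_i)\le\sum p_a(C_i)\le h^1(\sO_{\Sigma_a})=\dim\sH_\beta=\dim h^{-1}(a).
\]
If $\Sigma_a$ is smooth, both inequalities are equalities. Suppose conversely that they are equalities. The second one and Proposition \ref{classify} show that $\Sigma_a$ is integral, and the first one shows that it is smooth. Then $\Sigma_a=\widetilde X_a$, and Corollary \ref{integral} applies.
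\end{proof}

\section{Appendix}

Here we describe the generic members of the spaces $\sH_\gamma$. For a curve $\Sigma$ in $S$ put $\ell(\Sigma)=\dim\sH_{[\Sigma]}=\dim|\Sigma|$.

\begin{lemma}\label{ell}
For $\Sigma\ne0$, the restriction $H^0(\bS,\sO(\Sigma))\to H^0(\omega_\Sigma)$ is surjective, and
\[
\ell(\Sigma)=h^1(\sO_\Sigma)\ge1+\Sigma^2/2,
\]
with equality if $\Sigma$ is integral. Moreover $\ell(\Sigma+\Sigma')\ge\ell(\Sigma)+\ell(\Sigma')$.
\end{lemma}

\begin{proof}
Consider $0\to\sO\to\sO(\Sigma)\to\omega_\Sigma\to0$ on $\bS$. The first map is an isomorphism along $Y_\infty$, and $H^1(\bS,\sO)\cong H^1(Y_\infty,\sO)$. So it is injective on $H^1$. This gives the surjectivity, and $\ell(\Sigma)=h^0(\omega_\Sigma)=h^1(\sO_\Sigma)=h^0(\sO_\Sigma)+\Sigma^2/2$. The last assertion holds because addition of effective divisors has finite fibers.
\end{proof}

We use the following facts about an integral Gorenstein projective curve $C$, valid in any characteristic; see \cite[Theorem 1.6]{Har86} and \cite{KM09}. If $p_a(C)\ge1$, then $\omega_C$ is globally generated. If $p_a(C)\ge2$, the canonical map is either a closed embedding or a finite map of degree two onto a rational normal curve.

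\begin{lemma}\label{smooth}
Let $C$ be an integral curve in $S$ with $p_a(C)\ge1$. Then $|C|$ has no base points. Its generic member is smooth, unless $g=0$ and $p\in\{2,3\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{ell}, $|C|$ cuts out the canonical system on $C$. So it defines a morphism $\phi:\bS\to\PP^q$, where $q=p_a(C)$. Note that $C$ dominates $X$, so it can be rational only if $g=0$.

Let $q=1$. If $g\ge1$, then $C$ is not rational and hence is smooth. If $p\neq2,3$, the generic fiber of a genus one fibration of a smooth surface is smooth, by Tate's theorem \cite{Tat52}.

Let $q\ge2$. The map $\phi|_C$ is separable onto its image, since otherwise $p=2$ and $C$ is rational. As $C$ is the inverse image of a hyperplane, the fibers of $\phi$ through points of $C$ are those of $\phi|_C$. They have length at most $2$, and a generic one is reduced. So on a neighborhood $U$ of $C$ the differential $d\phi$ has rank at least $1$, and it has rank $2$ outside a subset of dimension at most $1$. The pairs $(y,H)$, where $y\in U$ and $H$ is a hyperplane with $\phi^*H$ singular at $y$, therefore form a set of dimension at most $\max(2+(q-3),1+(q-2))<q$. A generic member of $|C|$ lies in $U$, so it is smooth.
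\end{proof}

\begin{proposition}\label{classify}
Let $\gamma\ne0$ be nef, with $\sH_\gamma\ne\emptyset$. Consider members $\Sigma=\sum n_iC_i$ of $\sH_\gamma$, where the $C_i$ are distinct and integral and $n_i\geq1$. A generic member satisfies
\begin{equation}\label{eq:max}
\ell(\Sigma)=\sum p_a(C_i).
\end{equation}
Every member satisfying \eqref{eq:max} is of one of the types (I), (II), (III) listed in the proof of Theorem \ref{main2}.
\end{proposition}

\begin{proof}
By Lemma \ref{ell}, $\ell(\Sigma)\ge\sum n_ip_a(C_i)$ for every member. Only finitely many collections $(n_i,[C_i])$ occur, and the members with a given collection form a set of dimension at most $\sum\ell(C_i)=\sum p_a(C_i)$. So a generic member satisfies \eqref{eq:max}.

Assume \eqref{eq:max}. Then $n_i=1$ whenever $p_a(C_i)\ge1$. Write $\Sigma=G+Z$, where $G=C_1+\dots+C_m$ is the sum of the components of positive arithmetic genus. Superadditivity and \eqref{eq:max} force $\ell(\sum n_i'C_i)=\sum n_i'p_a(C_i)$ for all $0\le n_i'\le n_i$. By Lemma \ref{ell},
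\begin{equation}\label{eq:neg}
Z'^2\le-2\qquad\text{whenever }0\ne Z'\le Z.
\end{equation}
Since $\Sigma^2\ge0$, we have $m\geq1$.

If $m=1$, then $1+G^2/2=\ell(\Sigma)\ge1+\Sigma^2/2$, while $\Sigma^2=G^2+G\cdot Z+\Sigma\cdot Z$. The last two terms are nonnegative, so both vanish. Then $Z^2=0$ and $Z=0$. This is type (I).

Let $m\ge2$. For distinct $i,j\le m$ we have
\[
p_a(C_i)+p_a(C_j)=\ell(C_i+C_j)\ge p_a(C_i)+p_a(C_j)-1+C_i\cdot C_j.
\]
If $C_i\cdot C_j=1$, then $C_j$ carries a globally generated line bundle of degree one by Lemma \ref{smooth}. This would give $C_j\cong\PP^1$. Hence the $C_i$ are disjoint. Their squares are nonnegative, so by the Hodge index theorem they are zero. Thus $p_a(C_i)=1$ and $|C_i|$ is a pencil. Its member through a point of $C_j$ contains $C_j$, and symmetrically, so $C_i\sim C_j$. Put $C=C_1$. Then
\[
2m-2=2\ell(\Sigma)-2\ge\Sigma^2\ge\Sigma\cdot G=m\,(C\cdot Z),
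\]
so $C\cdot Z\le1$. If $C\cdot Z=0$, then $Z^2=\Sigma\cdot Z\ge0$ and $Z=0$. This is type (II). Otherwise $Z=R+Z'$, where $R$ is a $(-2)$-curve, $R\cdot C=1$ and $Z'\cdot C=0$. Applying \eqref{eq:neg} to $Z$ gives $2R\cdot Z'+Z'^2\le0$, and nefness gives $R\cdot Z'+Z'^2=\Sigma\cdot Z'\ge0$. Hence $Z'^2\ge0$ and $Z'=0$. This is type (III).
\end{proof}

\end{document}
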